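\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs,tikz-cd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title[T-duality for $2d$ $\sigma$-models without localisation]
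{T-duality with $H$-flux for $2d$ $\sigma$-models without localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove graded T-duality with $H$-flux for $2d$ $\sigma$-models as an identity between differential forms, with no appeal to localisation. The reason is that natural coverings of the two mapping spaces are again a T-dual pair of torus bundles, with finite dimensional fibres. This holds for torus bundles of any rank and for any closed source manifold. We also decide a conjecture of Han and Mathai. If forms of unbounded degree are admitted, it is true whenever its equivariant line bundles exist on the double loop spaces. For forms of bounded degree it is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A $\sigma$-model whose target has a torus symmetry admits a second description, in which momentum along the torus becomes winding around the dual torus \cite{Bu,RV}. When an $H$-flux is present, the two targets may have different topology. Following \cite{BEM,BHaM}, a {\bf T-dual pair} is a diagram
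\begin{center}
\begin{tikzcd}
(Z,A,H)\arrow[rd,"\pi"'] & & (\wh Z,\wh A,\wh H)\arrow[ld,"\wh\pi"]\\
& X &
\end{tikzcd}
\end{center}
of principal bundles with connections and closed $3$-forms such that
\begin{equation}\label{pair}
\wh H=H+d(A\wedge\wh A)\quad\text{on } Y=Z\times_X\wh Z.
\end{equation}
The structure groups $\TT$ and $\wh\TT$ are two copies of $\RR^n/\ZZ^n$, and $A\wedge\wh A=\sum_iA_i\wedge\wh A_i$. The Hori map $\omega\mapsto\int_\TT e^{-A\wedge\wh A}\omega$ identifies the twisted complexes of invariant forms on $Z$ and $\wh Z$ \cite{Ho,BEM,BHaM}.

For $n=1$, Han and Mathai \cite{HM24} carried this duality to the double loop space $LLZ=C^\infty(T^2,Z)$. Let $K_1,K_2$ generate the rotations of the two circles, and let $\tau$ lie in the upper half plane $\HH$. They introduce a circle bundle $LLZ^H\to LLZ$, a line bundle $\cL_{H,\tau}$ on it, and an equivariantly flat superconnection $Q_{H,\tau}$. Recording the flux $mH$ by a power $y^m$, as in \cite{HM21}, they obtain graded Hori morphisms whose composite is $-y\,\partial/\partial y$. These morphisms exist only on cohomology: one restricts to constant loops, applies the Hori map there, and inverts the restriction on the dual side. They conjecture that
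\begin{equation}\label{conj}
\begin{gathered}
\bigl(\Omega^{\bullet,\TT}_{bas}(LLZ^H,\cL_{H,\tau})^{K_1+\tau K_2},\,Q_{H,\tau}\bigr)\quad\text{and}\\
\bigl(\Omega^{\bullet+1,\wh\TT}_{bas}(LL\wh Z^{\wh H},\cL_{\wh H,\tau})^{K_1+\tau K_2},\,-Q_{\wh H,\tau}\bigr)
\end{gathered}
\end{equation}
are quasi-isomorphic without localisation. The obstacle they point to is integration in infinite dimensions.

The closest other results are by the same authors, all for $n=1$. For single loops, \cite{HM22} has Hori formulae on certain subspaces of the loop spaces. The paper \cite{HM25} has a direct Hori isomorphism on the whole loop spaces, but for a different complex: the rotation field and the holonomy line bundle are replaced by horizontal variants, and forms must be invariant under the entire loop group. For maps from $S^2$, the recent paper \cite{HM26} again obtains the duality on cohomology through localisation.

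In this paper we show that no infinite dimensional integral is needed, and that the superconnection need not be modified. Let $\Sigma$ be a closed Riemannian manifold and write $M^\Sigma=C^\infty(\Sigma,M)$. In place of the full correspondence space $Y^\Sigma$ we use
\begin{equation}\label{W}
\cW=\{(z,\wh z)\in Y^\Sigma:\ d^*(z^*A)=d^*(\wh z^{\,*}\wh A)\}.
\end{equation}
The equation ties the nonconstant fibre modes of $z$ to those of $\wh z$, and it restricts neither map by itself. We prove that $\cW$ is the fibre product of a principal $\TT$-bundle $P$ and a principal $\wh\TT$-bundle $\wh P$ over a common base, where $P$ and $\wh P$ are coverings of unions of components of $Z^\Sigma$ and $\wh Z^\Sigma$.

Let $K$ be a complex Killing field on $\Sigma$, and let a bar denote averaging over $\Sigma$. Our coefficients are {\bf holonomy line bundles}: line bundles with curvature $\iota_K\ol H$ and a normalised torus action (Definition \ref{hol}). Each has a canonical dual. The integrals
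\[
T_m\omega=\int_\TT e^{-m\,\ol{A\wedge\wh A}}\,\omega,\qquad m\in\ZZ,
\]
along the fibres of $\cW\to\wh P$ assemble into a graded Hori morphism $GHor^\sigma_*$.

\begin{theorem}[Theorems \ref{hori} and \ref{main}]\label{A}
For every $\Sigma$, $K$ and $n$, and every holonomy line bundle, the graded Hori morphism and its dual intertwine the superconnections up to the sign $(-1)^n$. On invariant differential forms they satisfy
\[
\wh{GHor}{}^\sigma_*\circ GHor^\sigma_*=\Bigl(-y\frac{\partial}{\partial y}\Bigr)^n,\qquad
GHor^\sigma_*\circ\wh{GHor}{}^\sigma_*=\Bigl(-y\frac{\partial}{\partial y}\Bigr)^n .
\]
In particular they are isomorphisms of complexes at every level $m\ne0$.
\end{theorem}

For $\Sigma=T^2$ and $n=1$, restricting to constant loops and passing to cohomology gives the identities of \cite{HM24}. The theorem also applies to real $\tau$ and to surfaces of higher genus, where there is no localisation to constant maps.

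Two points in the definition of \eqref{conj} need care. The $\TT$-action need not lift to the line bundle over $LLZ$, and $P$ is exactly the space of its local lifts (Proposition \ref{lifts}). Also, nonzero basic forms may exist only locally, because $\cL_{H,\tau}$ need not descend to $LLZ$ (Remark \ref{basic}). Theorem \ref{main} is an identity of sheaves and is unaffected by either point. When the global data do exist, the answer to the conjecture depends on the meaning of $\Omega^\bullet$.

\begin{theorem}[Theorems \ref{true} and \ref{false}]
Suppose that the line bundles in \eqref{conj} descend equivariantly to the double loop spaces, as in Section \ref{secconj}.
\begin{enumerate}[(i)]
\item If $\Omega^\bullet=\prod_k\Omega^k$, the two complexes are chain homotopy equivalent. For dual choices of the line bundles, $T_1$ is an isomorphism over the null-homotopic components.
\item If $\Omega^\bullet=\bigoplus_k\Omega^k$, they need not be quasi-isomorphic. There is a counterexample with $Z=\wh Z=T^4$.
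\end{enumerate}
\end{theorem}

A fixed point argument enters (i) only to discard components and flat twists which have no partner on the dual side. In Section \ref{other} we treat the circle and the sphere. For the circle we get an isomorphism on the whole loop spaces, for the original superconnection of \cite{HM15}, which exchanges momentum and winding. For the sphere we lift the duality of \cite{HM26} to differential forms. We do not construct a measure on fields, and the question in \cite{HM24} about the action functional is not addressed.

Several ingredients come from earlier work. Fibre products of circle bundles over a space of loops appear in \cite{HM22}, and contraction with the constant vertical field is the fibre integral of \cite{HM25}. Fourier modes are exchanged with winding in \cite{HM18}. The role of moment maps for T-duality on loop space is explained in \cite{BHuM}. Equation \eqref{W} is a relative form of the Coulomb gauge. What is new is its use as a correspondence between the full mapping spaces, and the consequences above.

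\section{Correspondence spaces and holonomy line bundles}

\subsection{Some basics about mapping spaces}
Throughout, $X$ is connected, and $\Sigma$ is a closed connected Riemannian manifold of positive dimension and volume $1$. We use the calculus on Fr\'echet manifolds of \cite{KM}. Forms are complex valued. Except in Section \ref{bounded}, $\Omega^\bullet=\prod_k\Omega^k$, graded by parity. Brackets are graded commutators, and pullbacks are usually omitted.

Fix a complex linear combination $K$ of Killing fields on $\Sigma$. The same letter denotes the vector field $x\mapsto dx(K)$ on $M^\Sigma$, and $d_K=d-\iota_K$. The average of a form $\omega$ on $M$ is the form $\ol\omega=\int_\Sigma ev_\sigma^*\omega\,d\sigma$ on $M^\Sigma$. For a vector field $v$ on $M$, acting pointwise on maps, we have
\begin{equation}\label{avg}
d\ol\omega=\ol{d\omega},\qquad \iota_v\ol\omega=\ol{\iota_v\omega},\qquad L_K\ol\omega=0 .
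\end{equation}
Let $v_i,\wh v_i$ generate the torus actions, and put $F=dA$ and $\wh F=d\wh A$. Contracting \eqref{pair} gives $\iota_{v_i}H=\wh F_i$ and $\iota_{\wh v_i}\wh H=F_i$. In particular $H$ and $\wh H$ are invariant.

We recall two facts about a line bundle with connection. If a torus acts on it preserving the connection, the {\bf moment} of a generator $v$ is the function $\mu=\nabla_v-L_v$, and $d\mu=-\iota_v\nabla^2$. On the total space of a principal torus bundle, the line bundle descends to the base, with its connection, exactly when vertical vectors annihilate the curvature and the holonomy along the fibres is trivial. Equivalently, the action lifts with zero moments; the lift is parallel transport along the fibres.

\subsection{Construction of the correspondence space}
Let $V$ be the space of smooth maps $\Sigma\to\RR^n$ of mean zero, and let $\Lambda=H^1(\Sigma,\ZZ^n)$. Represent $k\in\Lambda$ by the map $g_k:\Sigma\to\TT$ which has harmonic differential and vanishes at a base point. Hodge theory gives
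\[
\TT^\Sigma=\Lambda\times\TT\times V,
\]
with identity component $G=\TT\times V$. Define $\wh G=\wh\TT\times V$ likewise.

The map $Y^\Sigma\to X^\Sigma$ is a principal $\TT^\Sigma\times\wh\TT^\Sigma$-bundle over a union of components. Indeed, parallel transport along short geodesics extends a lift of one map to a smooth local section. Put
\[
P=Y^\Sigma/\wh G,\qquad \wh P=Y^\Sigma/G .
\]
A point of $P$ is a map $z:\Sigma\to Z$ together with a homotopy class of lifts of $\pi z$ to $\wh Z$. So $P\to Z^\Sigma$ is a covering with group $\Lambda$ of the components on which such lifts exist, and similarly for $\wh P\to\wh Z^\Sigma$. Define $\cW$ by \eqref{W}, and set $\cB=\cW/(\TT\times\wh\TT)$.

\begin{proposition}\label{corr}
The spaces $\cW$ and $\cB$ are Fr\'echet manifolds, and the natural maps $\cB\to P/\TT$ and $\cB\to\wh P/\wh\TT$ are diffeomorphisms. Thus $P\to\cB$ is a principal $\TT$-bundle, $\wh P\to\cB$ is a principal $\wh\TT$-bundle, and $\cW=P\times_\cB\wh P$. The field $K$ induces compatible torus invariant vector fields on all four spaces.
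\end{proposition}

\begin{proof}
The Laplacian $\Delta=d^*d$ is invertible on $V$, so $\cW$ is the zero set of the smooth map
\[
\Psi:Y^\Sigma\to V,\qquad \Psi(z,\wh z)=\Delta^{-1}d^*(z^*A-\wh z^{\,*}\wh A).
\]
Acting with $g\in\TT^\Sigma$ adds $dg$ to $z^*A$. Hence $\Psi$ is invariant under the factors $\Lambda$, $\TT$ and $\wh\TT$, while $(\phi,\wh\phi)\in V\times V$ adds $\phi-\wh\phi$ to it.

Take a local section $s$ of $Y^\Sigma$ over $O\subset X^\Sigma$. After acting with $\wh\phi=\Psi\circ s$, we may assume that it lies in $\cW$. It gives a trivialisation
\begin{equation}\label{chart}
Y^\Sigma|_O=O\times\Lambda^2\times(\TT\times V)\times(\wh\TT\times V)
\end{equation}
in which $\cW$ is the locus $\phi=\wh\phi$. The spaces $P$ and $\wh P$ are obtained by deleting $\wh\TT\times V$ and $\TT\times V$ respectively. The claims about bundles follow, with $\cB|_O=O\times\Lambda^2\times V$.

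Finally, isometries of $\Sigma$ act on $Y^\Sigma$, preserve $\cW$, normalise $G$ and $\wh G$, and commute with $\TT\times\wh\TT$. This gives the vector fields.
\end{proof}

Constant maps lie in $\cW$. They give an embedding $X\subset\cB$, over which $P,\wh P,\cW$ restrict to $Z,\wh Z,Y$.

By \eqref{avg}, $\alpha=\ol A$ and $\wh\alpha=\ol{\wh A}$ are connections on $P$ and $\wh P$. The $\CC^n$-valued functions $a=\iota_K\alpha$ and $\wh a=\iota_K\wh\alpha$ are invariant, so they live on $\cB$. Explicitly,
\begin{equation}\label{ahat}
\wh a=\int_\Sigma(\wh z^{\,*}\wh A)(K)\,d\sigma,\qquad d\wh a=-\iota_K\ol{\wh F}.
\end{equation}
The deck transformation $k\in\Lambda$ of $P$ adds the constant $\int_\Sigma dg_k(K)\,d\sigma$ to $\wh a$.

Let $\Theta$ be the restriction of $\ol{A\wedge\wh A}$ to $\cW$. It is invariant, with $\iota_{v_i}\Theta=\wh\alpha_i$ and $\iota_{\wh v_i}\Theta=-\alpha_i$. Hence there is a $2$-form $b$ on $\cB$ such that
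\begin{equation}\label{Theta}
\Theta=\alpha\wedge\wh\alpha+b,\qquad
\iota_K\Theta=a\cdot\wh\alpha-\wh a\cdot\alpha+\iota_Kb,\qquad
\ol{\wh H}=\ol H+d\Theta .
\end{equation}
The last equation is the average of \eqref{pair}. So $P$ and $\wh P$ form a T-dual pair over $\cB$, up to the basic term $b$.

\subsection{Holonomy line bundles and their duals}
A {\bf base} is a Fr\'echet manifold $\cS$ with a smooth map to $\cB$ and a complex vector field lifting $K$, again written $K$. Examples are open subsets of $\cB$, circle bundles over them, and $X$. The pullbacks $P_\cS$, $\wh P_\cS$ and $\cW_\cS$ inherit the vector field and all the forms above.

\begin{definition}\label{hol}
A {\bf holonomy line bundle} on $P_\cS$ is a $\TT$-equivariant line bundle $\cL$ with an invariant connection such that
\begin{equation}\label{holeq}
\nabla^2=\iota_K\ol H,\qquad \nabla_{v_i}-L_{v_i}=-\wh a_i .
\end{equation}
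On $\wh P_\cS$ one requires curvature $\iota_K\ol{\wh H}$ and moments $-a_i$.
\end{definition}

The second condition is only a normalisation. By \eqref{ahat}, the first already implies that the moments of any action preserving $\nabla$ satisfy
\begin{equation}\label{dmu}
d\mu_i=\iota_K\ol{\wh F_i}=-d\wh a_i .
\end{equation}

\begin{proposition}\label{dual}
(i) A holonomy line bundle $\cL$ on $P_\cS$ is the pullback of a line bundle $\cE$ on $\cS$, with $\nabla=\nabla^\cE-\wh a\cdot\alpha$ for a connection $\nabla^\cE$. The pullback $\wh\cL$ of $\cE$ to $\wh P_\cS$, with $\wh\nabla=\nabla^\cE-a\cdot\wh\alpha-\iota_Kb$, is a holonomy line bundle, and
\begin{equation}\label{match}
\wh\nabla=\nabla-\iota_K\Theta\quad\text{on }\cW_\cS .
\end{equation}
We call $\wh\cL$ the {\bf dual} of $\cL$.

(ii) Let $\cL\to P_\cS$ and $\wh\cL\to\wh P_\cS$ be line bundles with connection, with $\nabla^2=\iota_K\ol H$. Suppose that their pullbacks to $\cW_\cS$ are identified so that \eqref{match} holds. Then they carry torus actions which make them dual holonomy line bundles.
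\end{proposition}

\begin{proof}
(i) The invariant connection $\nabla+\wh a\cdot\alpha$ has zero moments, so it descends to $\cE=\cL/\TT$. The moments of $\wh\nabla$ are $-a_i$, and \eqref{match} follows from \eqref{Theta}. Since $L_K\Theta=0$,
\[
\wh\nabla^2=\iota_K\ol H-d\iota_K\Theta=\iota_K(\ol H+d\Theta)=\iota_K\ol{\wh H}.
\]

(ii) By \eqref{Theta} and \eqref{match}, on $\cW_\cS$ we have
\[
\nabla+\wh a\cdot\alpha=\wh\nabla+a\cdot\wh\alpha+\iota_Kb .
\]
The left side is pulled back from $P_\cS$ and the right side from $\wh P_\cS$. So the curvature of this connection is annihilated by all $v_i$ and $\wh v_i$, and its holonomy is trivial along the orbits of each torus. It therefore descends to a bundle $(\cE,\nabla^\cE)$ on $\cS$. The bundles $\cL$ and $\wh\cL$ arise from $\cE$ by the formulae in (i).
\end{proof}

For $m\in\ZZ$, consider the superconnection
\[
Q_m=\nabla^{\cL^{\otimes m}}-\iota_K+m\ol H
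\quad\text{on }\Omega^\bullet(P_\cS,\cL^{\otimes m})^\TT,
\]
and its counterpart $\wh Q_m$. As in \cite{HM15,HM24}, the curvature cancels the term $-m\iota_K\ol H$ in its square, so
\begin{equation}\label{square}
Q_m^2=-[\nabla,\iota_K].
\end{equation}
The forms annihilated by $[\nabla,\iota_K]$ are called {\bf $K$-invariant}. They make up a complex, denoted $\Omega^\bullet(P_\cS,\cL^{\otimes m})^{\TT,K}$.

\section{The Hori map}

Fix dual holonomy line bundles over a base $\cS$. On invariant forms, integration along a torus is contraction with its generators. We define the {\bf level $m$ Hori maps} by pulling back to $\cW_\cS$ and setting
\begin{equation}\label{Tm}
T_m\omega=\iota_{v_n}\cdots\iota_{v_1}\bigl(e^{-m\Theta}\omega\bigr),\qquad
\wh T_m\wh\omega=\iota_{\wh v_1}\cdots\iota_{\wh v_n}\bigl(e^{m\Theta}\wh\omega\bigr).
\end{equation}
The form $T_m\omega$ is invariant under both tori and annihilated by every $\iota_{v_i}$. So it is a $\wh\TT$-invariant form on $\wh P_\cS$, and similarly for $\wh T_m$.

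\begin{theorem}\label{hori}
The maps
\[
T_m:\Omega^\bullet(P_\cS,\cL^{\otimes m})^\TT\rightleftarrows\Omega^{\bullet+n}(\wh P_\cS,\wh\cL^{\otimes m})^{\wh\TT}:\wh T_m
\]
are graded linear over $\Omega^\bullet(\cS)$ and commute with change of base. They satisfy
\begin{gather}
\wh Q_mT_m=(-1)^nT_mQ_m,\qquad Q_m\wh T_m=(-1)^n\wh T_m\wh Q_m,\label{chain}\\
\wh T_mT_m=(-m)^n,\qquad T_m\wh T_m=(-m)^n.\label{inverse}
\end{gather}
For $m\neq0$ they are isomorphisms between the complexes of $K$-invariant forms, with the dual differential multiplied by $(-1)^n$.
\end{theorem}

We need two lemmas. Both concern forms on $\cW_\cS$ which have values in $\cE^{\otimes m}$ and are invariant under $\TT\times\wh\TT$.

\begin{lemma}\label{gauge}
On such forms, $\wh Q_me^{-m\Theta}=e^{-m\Theta}Q_m$ and $[\wh Q_m,\iota_{v_i}]=[Q_m,\iota_{\wh v_i}]=0$.
\end{lemma}

\begin{proof}
By \eqref{Theta} and \eqref{match}, $\wh Q_m=Q_m+m\,d_K\Theta$. As $d_K$ is a derivation, $Q_me^{-m\Theta}=e^{-m\Theta}(Q_m-m\,d_K\Theta)$. This gives the first identity.

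The connection $\wh\nabla$ is pulled back from $\wh P_\cS=\cW_\cS/\TT$. So $[\wh\nabla,\iota_{v_i}]=L_{v_i}$, which vanishes on invariant forms. Also $[\iota_K,\iota_{v_i}]=0$ and $\iota_{v_i}\ol{\wh H}=0$. Hence $[\wh Q_m,\iota_{v_i}]=0$, and the last identity is symmetric to this one.
\end{proof}

An invariant form is uniquely a polynomial in the $\alpha_i$ and $\wh\alpha_i$, with coefficients in $\Omega^\bullet(\cS,\cE^{\otimes m})$ written on the right. Put $\Phi_i=\iota_{v_i}\circ e^{-m\alpha_i\wedge\wh\alpha_i}$ and $\wh\Phi_i=\iota_{\wh v_i}\circ e^{m\alpha_i\wedge\wh\alpha_i}$.

\begin{lemma}\label{fourier}
We have $\wh\Phi_i\Phi_i=-m$ on forms not containing $\wh\alpha_i$, and $\Phi_i\wh\Phi_i=-m$ on forms not containing $\alpha_i$.
\end{lemma}

\begin{proof}
If $\omega_0$ and $\omega_1$ contain neither $\alpha_i$ nor $\wh\alpha_i$, then
\[
\Phi_i(\omega_0+\alpha_i\omega_1)=\omega_1-m\wh\alpha_i\omega_0,\qquad
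\wh\Phi_i(\omega_0+\wh\alpha_i\omega_1)=\omega_1-m\alpha_i\omega_0 .
\]
Composing these in either order gives $-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hori}]
Linearity and change of base are clear from \eqref{Tm}, and Lemma \ref{gauge} gives \eqref{chain}. Since $b$ comes from $\cB$, equation \eqref{Theta} gives
\begin{equation}\label{factor}
T_m=e^{-mb}\,\Phi_n\cdots\Phi_1,\qquad \wh T_m=e^{mb}\,\wh\Phi_1\cdots\wh\Phi_n ,
\end{equation}
and the factors $e^{\pm mb}$ cancel in either composite. If $\omega$ comes from $P_\cS$, then $\Phi_{i-1}\cdots\Phi_1\omega$ does not contain $\wh\alpha_i$. Applying Lemma \ref{fourier} for $i=n,\dots,1$ in turn gives $\wh T_mT_m\omega=(-m)^n\omega$. The other composite is treated in the order $i=1,\dots,n$. Finally, \eqref{chain} gives $\wh Q_m^2T_m=T_mQ_m^2$ and its dual, so both maps preserve $K$-invariance by \eqref{square}.
\end{proof}

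Since $y\,\partial/\partial y$ acts on $y^m$ as $m$, this proves Theorem \ref{A}.

\section{Graded T-duality on double loop spaces}

\subsection{Review of the average $\tau$-holonomy line bundles}\label{review}
Let $\Sigma=T^2=\RR^2/\ZZ^2$, with coordinates $(s,t)$ and the standard metric. Thus $\cW$ does not depend on $\tau$. Put
\[
\kappa=2\pi\sqrt{-1},\qquad K=\kappa(K_1+\tau K_2).
\]
The factor $\kappa$ is suppressed in \cite{HM24}. With it restored, the operator there is $\nabla-u\iota_{K_1+\tau K_2}+u^{-1}\kappa\ol H$, where $\deg u=2$. Giving $u$ a nonzero value identifies each homogeneous part of the completed periodic complex with the even or odd part of $\prod_k\Omega^k$. Different values give operators which are conjugate up to a scalar, by rescaling each form degree. We take $u=\kappa$, so that the operator is our $Q_1$.

We use transgression in the following form \cite[Ch.~6]{Bry}. A gerbe with connection on $M$, of curvature $H$, gives a Hermitian line bundle $\cL_H$ on $LM=M^{S^1}$ with a connection of curvature $\kappa\iota_{\partial_s}\ol H$. It is canonically trivial over constant loops. The construction respects pullbacks, tensor products and isomorphisms. The trivial gerbe $\mathscr I_\beta$ with curving $\beta$ gives $(\CC,d-\kappa\iota_{\partial_s}\ol\beta)$.

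Call a T-dual pair {\bf integral} if it is equipped with gerbes with connection $\mathscr G,\wh{\mathscr G}$, of curvatures $H,\wh H$, and a connection preserving isomorphism
\begin{equation}\label{integral}
\mathscr G\otimes\mathscr I_{A\wedge\wh A}\cong\wh{\mathscr G}\quad\text{over }Y.
\end{equation}
This is the gerbe version of \eqref{pair}. It is part of Waldorf's definition of geometric T-duality \cite{Wa}.

Let $\pi_{1,t}:LLM\to LM$ send $x$ to $x(\cdot,t)$. Parallel transport in $t\in[0,1]$ identifies the bundles $\pi_{1,t}^*\cL_H$ with $\pi_{1,0}^*\cL_H$. Let $\cL^{(1)}$ be this bundle with the mean of the resulting connections. Its curvature is $\kappa\iota_{K_1}\ol H$. Interchanging the circles gives $\cL^{(2)}$, whose unit circle bundle is the space $LLM^H$ of \cite{HM24}.

For a trivial bundle $(\CC,d+\eta)$ on $LM$, the transport is $e^{-\ell_t}$, where $\ell_t(x)$ is the integral of $\eta$ along the path $t'\mapsto x(\cdot,t')$, $0\le t'\le t$. The mean connection is then $d+\int_0^1\pi_{1,t}^*\eta\,dt-d\int_0^1\ell_t\,dt$. The gauge transformation $\exp\int_0^1\ell_t\,dt$ removes the last term. So $\mathscr I_\beta$ gives
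\begin{equation}\label{trivial}
\cL^{(j)}\cong(\CC,\,d-\kappa\iota_{K_j}\ol\beta),\qquad j=1,2 .
\end{equation}

For an integral pair, \eqref{integral} and \eqref{trivial} show that $\cL^{(j)}$ and $\wh\cL^{(j)}$ satisfy \eqref{match} for the field $\kappa K_j$. By Proposition \ref{dual}(ii), their pullbacks to $P$ and $\wh P$ are dual holonomy line bundles for that field. In particular both come from one Hermitian line bundle $\cE_j$ on $\cB$, which is canonically trivial over $X$.

\begin{definition}
A {\bf branch} is a manifold $\cS\to\cB$, with lifts of $K_1$ and $K_2$, together with a unit section $\bfe$ of the pullback of $\cE_2$. On $P_\cS$, regard $\bfe$ as a section of $\cL^{(2)}$, write $\nabla\bfe=\vartheta\bfe$, and put
\[
\cL_{H,\tau}=(\cL^{(1)},\nabla+\tau\vartheta).
\]
Define $\cL_{\wh H,\tau}$ on $\wh P_\cS$ from the same section $\bfe$.
\end{definition}

Equations \eqref{holeq} and \eqref{match} are linear in $K$. Hence these are dual holonomy line bundles for $K=\kappa(K_1+\tau K_2)$.

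Any open set on which $\cE_2$ is trivial gives a branch. There is also a global branch, the unit circle bundle of $\cE_2$, with horizontal lifts and, for instance, its tautological section. For this $\cS$,
\begin{equation}\label{global}
P_\cS=P\times_{LLZ}LLZ^H,\qquad \wh P_\cS=\wh P\times_{LL\wh Z}LL\wh Z^{\wh H}.
\end{equation}
Here $\cL_{H,\tau}$ is the bundle $\cL^{(1)}\otimes(\cL^{(2)})^{\otimes\tau}$ of \cite[\S1.3]{HM24}, and $\bfe$ is the trivialisation used to take the $\tau$-th power. To compare connections, let $s^{(j)}$ be the frames \eqref{trivial} given by a local curving $B$, and write $s^{(2)}=e^\ell\bfe$ locally. In the frame $e^{\tau\ell}s^{(1)}$ the connection form is $-\iota_K\ol B$, as in \cite[\S1.2]{HM24}. This frame is parallel along $K$, so the two notions of $K$-invariance agree.

The next result shows that the covering $P$ is forced by the use of $\TT$-invariant forms.

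\begin{proposition}\label{lifts}
Let $O\subset LLZ$ be open and invariant under $\TT\times T^2$. Connection preserving lifts of the $\TT$-action to the pair $\cL^{(1)},\cL^{(2)}$ over $O$ correspond bijectively to sections of $P\to LLZ$ over $O$.
\end{proposition}

\begin{proof}
A section is $\TT$-equivariant by unique path lifting, so it pulls back the actions on $P$. Conversely, suppose lifts are given, with moments $\mu^{(1)},\mu^{(2)}$. Then $d\mu^{(1)}=\kappa\iota_{K_1}\ol{\wh F}$, so $K_2\mu^{(1)}=\kappa\int_{T^2}z^*\wh F$. This is constant along the closed orbits of $K_2$, and is therefore zero. So $(\pi z)^*\wh Z$ is trivial, and $O$ lies in the image of $P$.

On the preimage of $O$, the given lifts differ from those of Definition \ref{hol} by a locally constant pair of characters, that is, by an element of $\ZZ^n\times\ZZ^n=\Lambda$. By \eqref{ahat}, the deck group permutes the possible values simply transitively. The locus where the difference vanishes is the required section.
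\end{proof}

\begin{remark}\label{basic}
Let $\nu$ generate the fibres of $LLZ^H\to LLZ$. In \cite{HM24} a form is called basic if $\iota_\nu\omega=0$; we call such a form {\bf horizontal}. On these forms $Q_1$ does not depend on the lift of $K$. But $Q_1\omega$ is horizontal only if also $[\nabla,\iota_\nu]\omega=0$, and we reserve {\bf basic} for forms satisfying both conditions. This is the meaning under which basic forms on $Z\times S^1$ are forms on $Z$.

The curvature of $\cL_{H,\tau}$ comes from $LLZ$, so its fibre holonomy is constant over each component. If that holonomy is trivial, the bundle descends. If not, there are no nonzero global basic forms over the component. The second case can be unavoidable. Let $Z=S^2\times S^1$, let $H$ be a volume form of integral $1$, and let $\varphi:T^2\to S^2$ have degree one. The double loops $(s,t)\mapsto(\varphi(p,t),q)$, for $(p,q)\in T^2$, are null-homotopic. The integral of $\iota_K\ol H$ over this family is $\pm\kappa\tau\notin\kappa\ZZ$, so no line bundle on that component has curvature $\iota_K\ol H$.

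The twisted cohomology of this $(Z,H)$ is nonzero. So the localisation theorem of \cite{HM24} has to be read on a neighbourhood of the constant loops over which the bundle is chosen to descend. We do not use that theorem, and we keep the complexes as sheaves on $\cS$.
\end{remark}

\subsection{Graded T-duality at the level of forms}
Fix an integral pair and a branch. The line bundle underlying $\cL_{H,\tau}$ is independent of $\tau$, and its connection is affine in $\tau$. For open sets $U\subset\HH$ and $O\subset\cS$, consider the smooth families
\[
U\ni\tau\longmapsto\omega_\tau\in\Omega^\bullet(P_O,\cL_{H,\tau}^{\otimes m})^{\TT,K}
\]
which are holomorphic in $\tau$. They define a sheaf of complexes $\mathrm G_m$ on $\HH\times\cS$, with differential $Q_m$. Put $\mathrm G=\bigoplus_m\mathrm G_m\,y^m$, and define $\wh{\mathrm G}$ dually. The {\bf graded Hori morphisms} are
\[
GHor^\sigma_*\Bigl(\sum\omega_my^m\Bigr)=\sum(T_m\omega_m)y^m,\qquad
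\wh{GHor}{}^\sigma_*\Bigl(\sum\wh\omega_my^m\Bigr)=\sum(\wh T_m\wh\omega_m)y^m .
\]

\begin{theorem}\label{main}
These are $\cO_\HH$-linear morphisms $\mathrm G\rightleftarrows\wh{\mathrm G}$ which commute with the differentials up to $(-1)^n$, and
\[
\wh{GHor}{}^\sigma_*\circ GHor^\sigma_*=\Bigl(-y\frac{\partial}{\partial y}\Bigr)^n,\qquad
GHor^\sigma_*\circ\wh{GHor}{}^\sigma_*=\Bigl(-y\frac{\partial}{\partial y}\Bigr)^n .
\]
On the circle bundles \eqref{global} they preserve horizontal forms and basic forms. On constant loops, with $\bfe$ the canonical trivialisation, they restrict to the graded Hori morphisms of $Z$ and $\wh Z$.
\end{theorem}

\begin{proof}
Formula \eqref{Tm} does not involve $\tau$, so the first assertion follows from Theorem \ref{hori}. On the circle bundles $\iota_\nu\Theta=0$, so $\iota_\nu T_m=(-1)^nT_m\iota_\nu$. Together with \eqref{chain}, this shows that $T_m$ preserves the conditions $\iota_\nu\omega=0$ and $\iota_\nu Q_m\omega=0$. The same holds for $\wh T_m$. Over $X$ the field $K$ vanishes, the line bundles are trivial, $Q_m=d+mH$ and $\Theta=A\wedge\wh A$. The last assertion is therefore change of base.
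\end{proof}

For $n=1$, wherever restriction to constant loops is a quasi-isomorphism, $GHor^\sigma_*$ thus induces the morphism $\wh{res}{}^{-1}\circ GHor\circ res$ of \cite{HM24}.

\subsection{The conjecture of Han and Mathai}\label{secconj}
Fix $\tau\in\HH$. The complexes \eqref{conj} presuppose torus actions on the line bundles. By Remark \ref{basic}, they vanish over any component where the bundles do not descend. So we assume that, over unions of components containing the constant loops, the bundles descend to equivariant line bundles $\cL$ on $LLZ$ and $\cL'$ on $LL\wh Z$, with invariant connections. We require that over constant loops they are trivial, together with their connections and actions.

The complexes \eqref{conj} are then the complexes of invariant forms with values in $\cL$ and $\cL'$. Beyond this we use only that the curvatures are $\iota_K\ol H$ and $\iota_K\ol{\wh H}$. The isomorphism \eqref{integral} is not needed, and $n$ is arbitrary, with shift $n$ and sign $(-1)^n$. Let $LL_0Z$, $LL_0\wh Z$ and $\cB_0$ be the components containing the constant loops.

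\begin{theorem}\label{true}
The coverings $P_{\cB_0}\to LL_0Z$ and $\wh P_{\cB_0}\to LL_0\wh Z$ are diffeomorphisms. Over them, $\cL$ and $\cL'$ are holonomy line bundles, and $\cL'=\wh\cL\otimes\cN$ for a flat line bundle $\cN$ on $\cB_0$. The Hori map is an isomorphism of complexes
\[
T_1:\Omega^\bullet(LL_0Z,\cL\otimes\cN)^{\TT,K}\longrightarrow\Omega^{\bullet+n}(LL_0\wh Z,\cL')^{\wh\TT,K}.
\]
Whatever $\cN$ is, the two complexes \eqref{conj} are chain homotopy equivalent.
\end{theorem}

The bundle $\cN$ is trivial when $\cL$ and $\cL'$ are formed from the same branch over $\cB_0$. For the last assertion we use a standard homotopy \cite{JP}, \cite[Lemma 2.3]{HM24}, with a cutoff as in \cite{Pa}. We state it for general $\Sigma$.

\begin{lemma}\label{cutoff}
Let $K$ be a combination of commuting Killing fields. Let $\chi$ be a smooth $\TT$-invariant function on $Z^\Sigma$ with $K\chi=0$, equal to $1$ near the zeros of $K$. There is an invariant $d_K$-closed even form $\rho$, supported in $\operatorname{supp}\chi$, such that multiplication by $\rho$ is $Q_m$-homotopic to the identity on $\TT$- and $K$-invariant forms. If $\chi$ takes only the values $0$ and $1$, then $\rho=\chi$.
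\end{lemma}

\begin{proof}
An invariant metric on $Z$ gives an $L^2$ metric on $Z^\Sigma$. Let $\lambda$ be the $1$-form dual to the complex conjugate of $K$. It is $\TT$-invariant, and $L_K\lambda=0$. Where $K\ne0$, the form $d_K\lambda=d\lambda-|K|^2$ is invertible in $\prod_k\Omega^k$, and $\varpi=\lambda(d_K\lambda)^{-1}$ satisfies $d_K\varpi=1$. Put $\rho=1-d_K((1-\chi)\varpi)$. Then $1-\rho=[Q_m,(1-\chi)\varpi]$, and the other claims are immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{true}]
Let $\mu$ be the moment of $\cL$. By \eqref{dmu}, $\mu+\wh a$ is constant on the connected space $P_{\cB_0}$. It vanishes on constant loops, so $\cL$ is a holonomy line bundle there, and $\wh a$ is pulled back from $LL_0Z$. A deck transformation $(k_1,k_2)\in\ZZ^n\times\ZZ^n$ adds $\kappa(k_1+\tau k_2)$ to $\wh a$. Since $\tau\notin\RR$, only the identity preserves $P_{\cB_0}$. So this covering has one sheet. The dual side is the same.

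The bundle $\cL'\otimes\wh\cL^{-1}$ has zero curvature and zero moments. It therefore comes from a flat bundle $\cN$ on $\cB_0$, which is trivial over $X$. The dual of $\cL\otimes\cN$ is $\cL'$, and Theorem \ref{hori} gives the isomorphism.

It remains to compare the complex of $\cL$ with that of $\cL\otimes\cN$ over $LL_0Z$. The zeros of $K$ are the constant loops. If $\cN$ is trivial, apply Lemma \ref{cutoff} to the characteristic function of $LL_0Z$.

In general, embed $Z$ equivariantly as a closed submanifold of an orthogonal representation $E$ of $\TT$. This can be done with a proper embedding of $X$ and finitely many sections of the $n$ associated line bundles. Let $r:U\to Z$ be a smooth retraction of an invariant neighbourhood. Write $c(z)\in E$ for the mean of $z\in LLZ$. By the Sobolev inequality there is a constant $C$ with
\[
\sup|z-c(z)|^2\le q(z):=C\int_{T^2}|\Delta z|^2 .
\]
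Let $D=\{(w,t)\in E\times\RR:|t|<\operatorname{dist}(w,E\setminus U)^2\}$ and $N=(c,q)^{-1}(D)$. Choose an invariant smooth function $\chi_0$ supported in $D$ and equal to $1$ near $Z\times\{0\}$. Then $\chi=\chi_0\circ(c,q)$ satisfies the hypotheses of Lemma \ref{cutoff} and is supported in $N$.

The homotopy $r\circ(c(z)+t(z-c(z)))$, $0\le t\le1$, deforms $N$ into the constant loops. So $N\subset LL_0Z$, and $\cN$ has a nowhere zero parallel section $\epsilon$ over $N$. It is $\TT$-invariant because the moments of $\cN$ vanish. Multiplication by $\rho\epsilon$ and by $\rho\epsilon^{-1}$ gives chain maps between the two complexes. Both composites are multiplication by $\rho^2$, which is homotopic to the identity.
\end{proof}

\subsection{Forms of bounded degree}\label{bounded}
The operator $Q_1$ also acts on $\bigoplus_k\Omega^k$. The complexes \eqref{conj} are written without the completion in $u$, so this is a second natural reading of the conjecture.

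Let $X=T^3$ and $\gamma=\cos(2\pi x_3)\,dx_1+\sin(2\pi x_3)\,dx_2$, so that $d\gamma$ vanishes nowhere. On $Z=\wh Z=X\times S^1$ take
\begin{equation}\label{example}
A=d\theta,\qquad \wh A=d\wh\theta+\gamma,\qquad H=d\theta\wedge d\gamma,\qquad \wh H=0 .
\end{equation}
Then \eqref{pair} holds. Use the trivial gerbes with curvings $B=\gamma\wedge d\theta$ and $0$. The line bundles are $\cL=(\CC,d-\iota_K\ol B)$ and $\cL'=(\CC,d)$, with trivial actions, and they satisfy the assumptions of Section \ref{secconj}.

\begin{theorem}\label{false}
For the pair \eqref{example}, any $\tau\in\HH$ and $\Omega^\bullet=\bigoplus_k\Omega^k$, the first complex in \eqref{conj} is acyclic and the second is not.
\end{theorem}

The proof rests on a division lemma in the spirit of de Rham and Saito \cite{Sa}.

\begin{lemma}\label{division}
Let $H$ be a nowhere vanishing real $3$-form on $M$. If $\omega\in\Omega^k(M^\Sigma)$ and $\ol H\wedge\omega=0$, then $\omega=\ol H\wedge\eta$ for some $\eta\in\Omega^{k-3}(M^\Sigma)$.
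\end{lemma}

\begin{proof}
Finitely many vector fields span $TM$ at every point. So there are finitely many triples of vector fields with $\sum_rH(\xi_r,\xi_r',\xi_r'')=1$. Choose smooth functions $f_1,\dots,f_{k+1}$ on $\Sigma$ with disjoint supports and $\int_\Sigma f_j^3=1$. Write $f\xi$ for the vector field $x\mapsto f\cdot(\xi\circ x)$ on $M^\Sigma$, and put
\[
I_j=\sum_r\iota_{f_j\xi_r''}\,\iota_{f_j\xi_r'}\,\iota_{f_j\xi_r},\qquad R_j=1-[I_j,\ol H\wedge].
\]
The operator $R_j$ preserves degree. It commutes with $\ol H\wedge$, because $\ol H\wedge\ol H=0$.

We have $I_j\ol H=1$. By the Leibniz rule, each term of $R_j$ therefore contracts its argument with one or two of the fields in a triple, and then multiplies by the contraction of $\ol H$ with the remaining ones. Now $\ol H$ vanishes when two of its arguments have disjoint supports in $\Sigma$. So for $i\neq j$, the contractions in $R_i$ graded commute with the multiplications in $R_j$. In each term of $R_1\cdots R_{k+1}$ we can thus move at least $k+1$ contractions to the right, and $R_1\cdots R_{k+1}\omega=0$.

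Each form $R_{j+1}\cdots R_{k+1}\omega$ is annihilated by $\ol H\wedge$. Hence
\[
\omega=\sum_{j=1}^{k+1}(1-R_j)R_{j+1}\cdots R_{k+1}\omega
=\ol H\wedge\sum_{j=1}^{k+1}I_jR_{j+1}\cdots R_{k+1}\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
On both sides $[\nabla,\iota_K]=L_K$. A form annihilated by $L_K$ is $T^2$-invariant. Indeed, evaluating its translates on fixed tangent vectors gives a function on $T^2$ annihilated by $\partial_s+\tau\partial_t$, and such a function is constant.

Let $\omega$ be a cocycle of the first complex, with top component $\omega_k$. The component of $Q_1\omega$ in degree $k+3$ is $\ol H\wedge\omega_k$. So $\omega_k=\ol H\wedge\eta$ by Lemma \ref{division}. Averaging over $\TT\times T^2$ makes $\eta$ invariant. Then $\omega-Q_1\eta$ is a cocycle of top degree less than $k$, and by induction $\omega$ is exact.

In the second complex the differential is $-d_K$, and $1$ is a cocycle. The degree zero part of a coboundary has the form $\iota_K\eta_1$, which vanishes on constant loops. So $1$ is not exact.
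\end{proof}

\begin{remark}
A duality for bounded degree does hold if the dual operator is changed. By \eqref{factor}, $e^{mb}T_m$ changes degrees by at most $n$. For $m\ne0$ it is an isomorphism on forms of bounded degree, and by \eqref{chain} it intertwines $Q_m$ with $(-1)^n(\wh Q_m-m\,d_Kb)$.
\end{remark}

\section{Graded T-duality for other sources}\label{other}

For any $\Sigma$ we may take $K=0$ and the trivial line bundle. Theorem \ref{hori} then identifies the invariant de Rham complexes of $P$ and $\wh P$, twisted by $\ol H$ and $\ol{\wh H}$. This covers surfaces of every genus. For the circle and the sphere, holonomy line bundles also exist globally with $K\neq0$.

\subsection{The circle}
Let $\Sigma=S^1$ and $K=\kappa\partial_s$, and let the pair be integral. Every loop in $X$ lifts to $Y$, so $P$ covers all of $LZ$. By \eqref{integral} and Proposition \ref{dual}(ii), $\cL_H$ and $\cL_{\wh H}$ pull back to dual holonomy line bundles.

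In a chart \eqref{chart} over $O\subset LX$, the sheets of $\cB$ are labelled by $(w,k)\in\ZZ^n\times\ZZ^n$, those of $LZ$ by $w$, and those of $L\wh Z$ by $k$. By \eqref{ahat}, $\wh a=\wh a^{\,0}+\kappa k$ for a function $\wh a^{\,0}$ on $O$. Say that an $\cL_H$-valued form on $LZ|_O$ has {\bf winding $w$ and momentum $k$} if it is supported on the sheet $w$ and
\[
[\nabla,\iota_{v_i}]\omega=-(\wh a^{\,0}_i+\kappa k_i)\,\omega,\qquad i=1,\dots,n .
\]
These are the Fourier modes for the $\TT$-action with moment $-\wh a^{\,0}$. Another chart only translates the labels. Let $\Omega^\bullet_{fin}(LZ,\cL_H)$ consist of the forms which, locally over $LX$, are finite sums of such modes. No invariance is imposed.

\begin{theorem}
The Hori map gives an isomorphism
\[
\Omega^\bullet_{fin}(LZ,\cL_H)\cong\Omega^{\bullet+n}_{fin}(L\wh Z,\cL_{\wh H}),
\]
graded linear over $\Omega^\bullet(LX)$, which intertwines $Q_1$ with $(-1)^n\wh Q_1$. It carries winding $w$ and momentum $k$ to winding $k$ and momentum $w$.
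\end{theorem}

\begin{proof}
By \eqref{holeq}, the modes of type $(w,k)$ are exactly the invariant forms on the sheet $(w,k)$ of $P$. Consider the invariant forms on $P$ which, locally over $LX$, are supported on finitely many sheets. Since Fourier decompositions are unique, summation over the fibres of $P\to LZ$ identifies these with $\Omega^\bullet_{fin}(LZ,\cL_H)$. The summation commutes with $Q_1$. The same holds on the dual side, with the roles of $w$ and $k$ interchanged. The maps $T_1$ and $\wh T_1$ preserve each sheet of $\cB$, so Theorem \ref{hori} applies.
\end{proof}

\subsection{The sphere}
Let $\Sigma$ be the round sphere of area $1$, and let $K$ be $\kappa$ times the axial rotation field of period $1$. Here $\Lambda=0$, so $P\subset Z^\Sigma$ is the union of the components on which $\int_\Sigma z^*\wh F=0$.

Let $h$ be the function with $dh=\iota_K\mathrm{vol}$ which vanishes at the north pole. For a $k$-form $\omega$ on $M$, let $J\omega=\int_\Sigma h\,ev^*\omega$ be the fibre integral over $M^\Sigma\times\Sigma\to M^\Sigma$, with the differentials on $\Sigma$ placed last. It is a $(k-2)$-form. For a $1$-form $\beta$ on $\Sigma$ we have $\beta\wedge dh=\beta(K)\mathrm{vol}$. Hence $\int_\Sigma ev^*\omega\wedge dh=(-1)^{k-1}\iota_K\ol\omega$, and Stokes' theorem gives
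\begin{equation}\label{J}
J\,d\omega=d\,J\omega+\iota_K\ol\omega .
\end{equation}

Give the trivial equivariant line bundle on $Z^\Sigma$ the connection $d-JH$, and use $d-J\wh H$ on $\wh Z^\Sigma$. By \eqref{J}, local curvings $B_\alpha$ give frames $e^{JB_\alpha}$ with connection forms $-\iota_K\ol{B_\alpha}$. The transition functions are $e^{J(B_\beta-B_\alpha)}$. Up to the factor $\pm\kappa$, the value of $h$ at a point is the area north of it. So by the theorems of Stokes and Fubini, these are the averaged latitude holonomies which define the line bundle of \cite{HM26}.

\begin{theorem}
For $m\neq0$, the map
\[
\omega\longmapsto\int_\TT\exp\bigl(mJ(A\wedge\wh A)-m\Theta\bigr)\,\omega
\]
is an isomorphism between the level $m$ complexes of invariant forms on $P$ and $\wh P$. Extended by zero, it is a chain homotopy equivalence between the complexes on all of $Z^{S^2}$ and $\wh Z^{S^2}$. On constant maps it restricts to the level $m$ Hori map of $Z$ and $\wh Z$.
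\end{theorem}

\begin{proof}
By \eqref{J}, $d-JH$ has curvature $\iota_K\ol H$. On $P$ its moments are $-J\wh F_i=-J\,d\wh A_i=-\wh a_i$. So it is a holonomy line bundle. By \eqref{match}, \eqref{pair} and \eqref{J}, the dual connection is
\[
d-JH-\iota_K\Theta=d-J\wh H+d\,J(A\wedge\wh A).
\]
The function $J(A\wedge\wh A)$ is invariant under both tori, so it lives on $\cB$. Multiplication by its exponential carries the dual connection to $d-J\wh H$. Theorem \ref{hori} now gives the isomorphism.

A zero of $K$ is a map of rank at most one, so it lies in $P$, and likewise on the dual side. Apply Lemma \ref{cutoff} to the characteristic functions of $P$ and $\wh P$ to get the homotopy equivalence. Finally, $J(A\wedge\wh A)$ vanishes on constant maps.
\end{proof}

The genus-$0$ Hori morphisms of \cite{HM26} are defined on cohomology by this restriction property. So for $n=1$ the map above induces them, up to the normalisation of $u$.

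\end{document}
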